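\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hg}{\hat{\gamma}}
\newcommand{\hd}{\hat{\delta}}

\begin{document}

\title[Macdonald-Koornwinder Polynomials and Current Fluctuations]
{Macdonald-Koornwinder Polynomials and Current Fluctuations in the Open Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the conjecture of Finn and Vanicat that the current cumulants of the open asymmetric exclusion process arise from a limit of Macdonald-Koornwinder polynomials. In the maximal current phase we compute this limit, and obtain the cumulant generating function at every positive value of the counting parameter.
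\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The asymmetric simple exclusion process between two reservoirs is a standard model of transport far from equilibrium. Its stationary state is described by Askey-Wilson and Macdonald-Koornwinder polynomials \cite{dehp,usw,can,cw,ckk}. The fluctuations of its current are encoded in the top eigenvalue $E(\mu)$ of a deformed generator. A series for $E(\mu)$ around $\mu=0$ was conjectured in \cite{lm,glmv} and subsequently derived by means of Baxter operators in \cite{lp}. Finn and Vanicat \cite{fv} proposed a description of a different kind. They wrote the Macdonald-Koornwinder polynomial $P_{m^n}$ of rectangular shape as the sum of the components of a vector. They then conjectured that this vector and the logarithm of the polynomial, suitably normalized, have regular limits when $m\to\infty$ with $q^m=e^{-\mu}$ fixed, and that $E(\mu)$ is a second derivative of the latter limit. We know of no earlier proof.

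Here we prove the conjecture for generic rates in a neighbourhood of $\mu=0$, which covers all cumulants. We also prove it globally in $\mu$ for a range of rates that meets all three stationary phases. (Some restriction on $\mu$ is unavoidable, see Remark \ref{rem:range}.) In the maximal current phase we go on to evaluate the limit. This gives a formula for $E(\mu)$ that is valid for all $\mu>0$, whereas the expressions in \cite{lm,glmv,lp} are expansions around $\mu=0$. The formula proves those expansions, and it yields the scaling limit of $E$ for long systems.

The use of a Cauchy formula is taken from van Diejen and Emsiz \cite{de}. They obtained the branching formula for the Macdonald-Koornwinder polynomials by splitting one variable off the kernel of Mimachi's Cauchy formula \cite{mim}, in which the degree on one side is the number of variables on the other. For us the Cauchy formula turns $P_{m^n}$ into an integral over $m$ dual variables, and splitting off one of them produces an equation that closes as $m\to\infty$. The residue computation in this step is in the spirit of Nekrasov's equations \cite{bgg}; nonlinear integral equations were derived from similar limits of contour integrals in \cite{ns}. The proof of the conjecture rests on a matrix recursion in $m$, which goes back to \cite{laz,fv}.

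Section \ref{sec2} introduces the process, the polynomials and the recursion. The results are formulated in Section \ref{sec3}, and their proofs occupy Sections \ref{sec4} and \ref{sec5}.

\section{Preliminaries}\label{sec2}
\subsection{The open exclusion process \cite{dehp,glmv}}
Fix $n\geq 1$, $0\leq t<1$, $\alpha,\beta>0$ and $\gamma,\delta\geq 0$. Particles on the sites $1,\ldots,n$ jump to an empty neighbouring site at rate $1$ to the right and at rate $t$ to the left. They enter and leave at site $1$ with rates $\alpha$ and $\gamma$, and they leave and enter at site $n$ with rates $\beta$ and $\delta$. Put $\hg=\gamma/\alpha$ and $\hd=\delta/\beta$. On $(\mathbb{C}^2)^{\otimes n}$, with its basis indexed by the configurations $\tau\in\{0,1\}^n$, let
\[
w_0(\zeta)=\begin{pmatrix}-1&\hg\zeta\\ \zeta^{-1}&-\hg\end{pmatrix},\quad
w_i=\begin{pmatrix}0&0&0&0\\0&-t&1&0\\0&t&-1&0\\0&0&0&0\end{pmatrix},\quad
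w_n=\begin{pmatrix}-\hd&1\\ \hd&-1\end{pmatrix}
\]
act on site $1$, on the sites $i,i+1$ (for $0<i<n$, in the basis $00,01,10,11$), and on site $n$, respectively. If $\one$ denotes the vector with all components equal to $1$, then $\one^\top w_0(1)=0$ and $\one^\top w_i=0$ for $1\leq i\leq n$.

Let $J_T$ be the net number of particles that have entered at site $1$ up to time $T$. The cumulant generating function $E(\mu)=\lim_{T\to\infty}T^{-1}\ln\mathbb{E}\,e^{\mu J_T}$ is the Perron-Frobenius eigenvalue of the irreducible matrix
\begin{equation}\label{gen}
M(\mu)=\alpha\, w_0(e^{-\mu})+w_1+\cdots+w_{n-1}+\beta\, w_n .
\end{equation}
In particular $E$ is real analytic on $\mathbb{R}$, and it is the only eigenvalue of $M(\mu)$ with a positive eigenvector.

Define $a_+\geq 0\geq a_->-1$ and $b_+\geq 0\geq b_->-1$ by
\begin{equation}\label{ab}
\begin{aligned}
a_+a_-&=-\hg, & (1+a_+)(1+a_-)&=(1-t)/\alpha,\\
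b_+b_-&=-\hd, & (1+b_+)(1+b_-)&=(1-t)/\beta .
\end{aligned}
\end{equation}
The \emph{maximal current phase} is the region $a_+,b_+<1$, or equivalently $\alpha-\gamma>\frac12(1-t)$ and $\beta-\delta>\frac12(1-t)$.

\subsection{Macdonald-Koornwinder polynomials \cite{koo,mim,nou,sah}}
Let $W=S_n\ltimes\mathbb{Z}_2^n$ permute and invert the variables $x=(x_1,\ldots,x_n)$. For generic $q,t$ and $\mathbf{t}=(t_0,t_1,t_2,t_3)$, the polynomial $P_\lambda(x;q,t,\mathbf{t})$ is the unique $W$-invariant eigenfunction of Koornwinder's $q$-difference operator $\mathcal{D}$ that equals the orbit sum of $x^\lambda$ plus lower terms in the dominance order. It is rational in the parameters. We write $(a;q)_\infty=\prod_{k\geq0}(1-aq^k)$. Several arguments, or an exponent $\pm$, indicate the product over all the choices. For real parameters with $0<q<1$ and $|t|,|t_l|<1$, the $P_\lambda$ are orthogonal on the unit torus with respect to
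\[
\Delta(x;q,t,\mathbf{t})=\prod_{j}\frac{(x_j^{\pm2};q)_\infty}{\prod_l(t_lx_j^{\pm};q)_\infty}\prod_{j<k}\frac{(x_j^\pm x_k^\pm;q)_\infty}{(tx_j^\pm x_k^\pm;q)_\infty}.
\]
Let $m^n=(m,\ldots,m)$, and let $\lambda'$ be the conjugate of $\lambda$. Mimachi's Cauchy formula \cite[Thm.~2.1]{mim} reads
\begin{equation}\label{cauchy}
\prod_{j=1}^n\prod_{i=1}^m(x_j+x_j^{-1}-z_i-z_i^{-1})
=\sum_{\lambda\subset m^n}(-1)^{mn-|\lambda|}P_\lambda(x;q,t,\mathbf{t})P_{n^m-\lambda'}(z;t,q,\mathbf{t}),
\end{equation}
where $n^m-\lambda'$ is the complement of $\lambda'$ in the rectangle $n^m$.

From now on
\begin{equation}\label{par}
\mathbf{t}=(-q^{1/2}a_+,-q^{1/2}a_-,-b_+,-b_-),
\end{equation}
and we abbreviate $P_{m^n}(x;q,t,\mathbf{t})$ to $P_{m^n}(x)$. Let $s_0$ replace $x_1$ by $q/x_1$, let $s_i$ exchange $x_i$ and $x_{i+1}$ ($0<i<n$), and let $s_n$ invert $x_n$. Put
\begin{gather*}
\nabla_0=\frac{(1+q^{1/2}a_+/x_1)(1+q^{1/2}a_-/x_1)}{1-q/x_1^2}(s_0-1),\\
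\nabla_i=\frac{x_{i+1}-tx_i}{x_{i+1}-x_i}(s_i-1),\qquad
\nabla_n=\frac{(1+b_+x_n)(1+b_-x_n)}{1-x_n^2}(s_n-1).
\end{gather*}
Up to additive and multiplicative constants, these are the generators of Noumi's representation of the affine Hecke algebra. We need the following fact \cite{nou,sah}: for generic parameters, the unital algebra generated by $\nabla_0,\ldots,\nabla_n$ contains an operator that coincides with $\mathcal{D}$ on $W$-invariant Laurent polynomials.

\subsection{Matrix products \cite{dehp,laz,fv}}
Consider the algebra with generators $\sd,\se$ and the relation $\sd\se-t\,\se\sd=1-t$. Let $\mathcal{A}_k$ be the span of the words of length at most $k$. The next lemma is a version of the matrix ansatz of \cite{dehp}.

\begin{lemma}\label{lem:phi}
If $CDt^k\neq1$ for $0\leq k<n$, there is a unique linear functional $\varphi=\varphi_{A,C;B,D}$ on $\mathcal{A}_n$ such that $\varphi(1)=1$ and
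\begin{equation}\label{phi}
\varphi(\se X)=A\varphi(X)+C\varphi(\sd X),\quad \varphi(X\sd)=B\varphi(X)+D\varphi(X\se)\quad (X\in\mathcal{A}_{n-1}).
\end{equation}
Its values are rational in the parameters, with denominators that are products of factors $1-CDt^k$. If $A,B,C,D\geq0$ and $CD<1$, then $\varphi$ is nonnegative on words. It is positive on words if moreover $A,B>0$.
\end{lemma}
\begin{proof}
Every word is a nonzero nonnegative combination of the monomials $\se^i\sd^j$, and \eqref{phi} forces
\begin{align*}
(1-CDt^j)\varphi(\sd^{j+1})&=(B+ADt^j)\varphi(\sd^j)+D(1-t^j)\varphi(\sd^{j-1}),\\
\varphi(\se^{i+1}\sd^j)&=A\varphi(\se^i\sd^j)+Ct^i\varphi(\se^i\sd^{j+1})+C(1-t^i)\varphi(\se^{i-1}\sd^j).
\end{align*}
This proves all claims except existence. By rationality it suffices to show existence for small $A,B,C,D$. Represent the algebra by $\se|k\rangle=|k+1\rangle$ and $\sd|k\rangle=(1-t^k)|k-1\rangle$ ($k\geq 0$). Define $\langle u|$ and $|v\rangle$ by $u_0=v_0=1$, $v_{-1}=0$ and
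\[
u_{k+1}=Au_k+C(1-t^k)u_{k-1},\qquad (1-t^{k+1})v_{k+1}=Bv_k+Dv_{k-1}.
\]
These sequences decay geometrically, and $\varphi(X)=\langle u|X|v\rangle/\langle u|v\rangle$ satisfies \eqref{phi}.
\end{proof}

Set
\[
L(x)=\begin{pmatrix}\se&x\\x^{-1}&\sd\end{pmatrix},\qquad \tilde L=\begin{pmatrix}\sd&1\\1&\se\end{pmatrix},
\]
and define $2^n\times2^n$ matrices by
\begin{align*}
U(x;\zeta)_{\tau\sigma}&=\varphi_{\zeta(a_++a_-),\,\zeta^2\hg;\;b_++b_-,\,\hd}\bigl(L_{\tau_1\sigma_1}(x_1)\cdots L_{\tau_n\sigma_n}(x_n)\bigr),\\
V(\zeta)_{\tau\sigma}&=\varphi_{\zeta(1-\hg),\,\zeta^2\hg;\;1-\hd,\,\hd}\bigl(\tilde L_{\tau_1\sigma_1}\cdots\tilde L_{\tau_n\sigma_n}\bigr).
\end{align*}
For $\zeta=1$ the second functional is the character $\sd,\se\mapsto1$, whence $V(1)=\one\one^\top$. Start from any vector $\Psi_0$ with $\one^\top\Psi_0=1$ and put
\begin{equation}\label{rec}
\Psi_{k+1}(x)=U(x;q^{k+1/2})\,V(q^k)\,\Psi_k(x)\qquad(k\geq 0).
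\end{equation}
The vectors $\Psi_k$ with $k\geq1$ do not depend on the choice of $\Psi_0$. The following statement is due to Finn and Vanicat \cite{fv}. Our conventions differ from theirs, so we include a proof in Section \ref{sec4}.

\begin{proposition}\label{prop:fv}
Let $m\geq1$ and $q>0$, with $\hg\hd q^jt^k\neq1$ for $0\leq j<2m$ and $0\leq k<n$. Then
\begin{equation}\label{qkz}
\nabla_0\Psi_m=w_0(q^m)\Psi_m,\qquad\nabla_i\Psi_m=w_i\Psi_m\quad(1\leq i\leq n),
\end{equation}
and $\one^\top\Psi_m(x)=P_{m^n}(x)$.
\end{proposition}

\section{The limit and the current formula}\label{sec3}
Throughout this section $q=e^{-\mu/m}$, and $x=1$ stands for $x=(1,\ldots,1)$. Our first theorem establishes the limits conjectured in \cite{fv}.

\begin{theorem}[Finn-Vanicat Limit]\label{thm:limit}
Let $\mu\neq0$ be real, and assume one of the following:
\begin{itemize}
\item[(i)] $\alpha\beta\neq\gamma\delta t^k$ for $0\leq k<n$, and $|\mu|$ is smaller than a positive constant depending on $n$ and the rates;
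\item[(ii)] $0<\alpha-\gamma\leq1-t$, $0<\beta-\delta\leq1-t$ and $\gamma\delta<e^{2\mu}\alpha\beta$.
\end{itemize}
Then, for a suitable sign $\epsilon=\pm1$, the limits
\[
\psi(x)=\lim_{m\to\infty}\frac{\Psi_m(x)}{P_{m^n}(x)},\qquad
F(x)=\lim_{m\to\infty}\frac{\mu}{m}\ln\bigl(\epsilon^mP_{m^n}(x)\bigr)
\]
exist uniformly on a complex neighbourhood of $x=1$ and are holomorphic there. The vector $\psi(1)$ is the Perron-Frobenius eigenvector of $M(\mu)$, and
\begin{equation}\label{EF}
E(\mu)=\frac{1-t}{2}\,\frac{\partial^2F}{\partial x_1^2}(1).
\end{equation}
Moreover $F(x)=\int_0^\mu\ln\bigl(\epsilon\Lambda(x;e^{-\nu})\bigr)\,d\nu$, where $\Lambda(x;\zeta)$ is the eigenvalue of largest modulus of $U(x;\zeta)V(\zeta)$.
\end{theorem}

The rates in (ii) meet the low density, high density and maximal current phases. If $\gamma\delta=0$, then (ii) places no condition on $\mu$.

To evaluate the limit, write $\langle g\rangle$ for the mean of a function $g$ over the unit circle $\mathbb{T}$. Let
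\[
(\mathcal{P}g)(z)=\int_0^{2\pi}\frac{1-t^2}{|1-te^{i\theta}|^2}\,g(ze^{i\theta})\,\frac{d\theta}{2\pi}
\]
be the Poisson operator, which multiplies $z^k$ by $t^{|k|}$. For $x\in(0,\infty)^n$ put $\eta_j=x_j+x_j^{-1}$ and
\begin{equation}\label{f}
f(z)=\frac{(z^{\pm2};t)_\infty}{(a_+z^\pm,a_-z^\pm,b_+z^\pm,b_-z^\pm;t)_\infty}\prod_{j=1}^n(\eta_j+z+z^{-1}).
\end{equation}
In the maximal current phase $f$ is continuous and nonnegative on $\mathbb{T}$, and it vanishes only at $z=\pm1$.

\begin{theorem}[Current Formula]\label{thm:current}
Let the rates belong to the maximal current phase, let $\mu>0$ and let $x\in(0,\infty)^n$. The equation
\begin{equation}\label{fix}
G=f+e^{-2\mu}\exp(\mathcal{P}\ln G)
\end{equation}
has exactly one positive continuous solution $G$ on $\mathbb{T}$. With $\rho=-\ln(1-f/G)$, one has
\begin{equation}\label{deriv}
\lim_{m\to\infty}\frac{\mu}{m}\frac{\partial}{\partial\eta_j}\ln P_{m^n}(x)=\frac12\Bigl\langle\frac{\rho}{\eta_j+z+z^{-1}}\Bigr\rangle\qquad(1\leq j\leq n).
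\end{equation}
For the solution at $x=1$, one has
\begin{equation}\label{Eformula}
E(\mu)=\frac{1-t}{2}\Bigl\langle\frac{\rho}{2+z+z^{-1}}\Bigr\rangle .
\end{equation}
\end{theorem}

At $x_1=1$ we have $\partial_{x_1}^2=2\partial_{\eta_1}$ on functions of $\eta_1$. So the relation
\[
E(\mu)=\frac{1-t}{2}\lim_{m\to\infty}\frac{\mu}{m}\,\partial_{x_1}^2\ln P_{m^n}(1)
\]
holds for all $\mu>0$ in the entire maximal current phase, also outside the range of Theorem \ref{thm:limit}.

Eq.~\eqref{fix} gives $\rho=2\mu+\ln G-\mathcal{P}\ln G$. In terms of the Fourier coefficients $\rho_k$ of $\rho$, and with $B=e^{2\mu-\langle\ln G\rangle}$, it follows that
\begin{equation}\label{nlie}
\rho=\ln\Bigl(1+Bf\exp\Bigl(-\sum_{k\neq0}\frac{t^{|k|}\rho_kz^k}{1-t^{|k|}}\Bigr)\Bigr),\qquad\langle\rho\rangle=2\mu .
\end{equation}
After replacing $\rho$ by $-\rho/2$ and $B$ by $-B$, Eqs.~\eqref{nlie} and \eqref{Eformula} become the functional equation and the contour integrals whose expansion in powers of $B$ was conjectured in \cite{lm,glmv}. Since we have the formula for all $\mu>0$, we can pass to long systems without resumming a series.

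\begin{corollary}[Scaling Limit]\label{cor:scaling}
Fix rates in the maximal current phase and $\sigma>0$. Define $\kappa>0$ by $\int_{\mathbb{R}}\ln(1+\kappa u^2e^{-u^2})\,du=2\pi\sigma$. Then
\[
\lim_{n\to\infty}n^{3/2}\Bigl(E\bigl(\tfrac{\sigma}{\sqrt n}\bigr)-\tfrac{(1-t)\sigma}{4\sqrt n}\Bigr)=\frac{1-t}{8\pi}\int_{\mathbb{R}}u^2\ln(1+\kappa u^2e^{-u^2})\,du .
\]
\end{corollary}

This is the counterpart for open boundaries of the scaling function of Derrida and Lebowitz \cite{dl}. Power series for this regime were proposed in \cite{lm,glmv}.

\begin{remark}\label{rem:range}
Theorem \ref{thm:limit} cannot hold for all rates and all $\mu$. For $n=1$, the polynomial $P_m$ is the monic Askey-Wilson polynomial, whose normalization has the denominator $\prod_{k=m}^{2m-1}(1-\hg\hd q^k)$. For generic rates with $\gamma\delta>0$, it therefore has a pole at $e^\mu=\hg\hd$ for every $m$. We do not determine the exact range of validity.
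\end{remark}

\begin{remark}
The cumulants $E^{(k)}(0)$ are rational functions of the rates, by perturbation theory for the simple eigenvalue $0$ of $M(0)$. Hence Theorem \ref{thm:current} determines them in all phases.
\end{remark}

\section{Proof of the Finn-Vanicat limit}\label{sec4}
\subsection{Proof of Proposition \ref{prop:fv}}
We claim that
\begin{equation}\label{interV}
Vw_i=w_i^\top V,\qquad \nabla_iU+(s_iU)w_i^\top=w_iU\qquad(1\leq i\leq n),
\end{equation}
and that, for $U=U(x;q^{1/2}\zeta)$ and $V=V(\zeta)$,
\begin{equation}\label{inter0}
Vw_0(\zeta)=w_0(\zeta)^\top V,\qquad \nabla_0U+(s_0U)w_0(\zeta)^\top=w_0(q\zeta)U.
\end{equation}
Each of these identities involves only one or two sites.

The matrices $\tilde L$ and $\tilde L\otimes\tilde L$ are symmetric. So the identities for $V$ require that their products with the $w_i$ be symmetric under $\varphi$. For $0<i<n$ this is the relation $\sd\se-1=t(\se\sd-1)$. For $i=n$ it requires $\sd-1=\hd(\se-1)$ at the right end of a word, and for $i=0$ it requires $\zeta^{-1}\se-1=\hg(\zeta\sd-1)$ at the left end. These are the relations \eqref{phi} of the functional that defines $V$.

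We turn to $U$. For $0<i<n$ write $x,y$ for $x_i,x_{i+1}$. Then
\[
L(x)\otimes L(y)=\begin{pmatrix}
\se^2&y\se&x\se&xy\\ \se/y&\se\sd&x/y&x\sd\\ \se/x&y/x&\sd\se&y\sd\\ 1/(xy)&\sd/x&\sd/y&\sd^2\end{pmatrix},
\]
while $\nabla_ix=-\nabla_iy=y-tx$, $\nabla_iy^{-1}=-\nabla_ix^{-1}=1/x-t/y$, and
\[
\nabla_i(x/y)=-\nabla_i(y/x)=1-t+y/x-tx/y .
\]
Upon substitution in \eqref{interV}, the entries $(01,10)$ and $(10,01)$ reduce to $\sd\se-t\,\se\sd=1-t$, and the other entries hold identically. At the right end, $\nabla_nx=-\nabla_nx^{-1}=x^{-1}+b_++b_--\hd x$, so
\[
\nabla_nL+(s_nL)w_n^\top-w_nL=\begin{pmatrix}0&-1\\1&0\end{pmatrix}(\sd-b_+-b_--\hd\se).
\]
At the left end, $-\nabla_0x=q\nabla_0x^{-1}=x+q^{1/2}(a_++a_-)-q\hg/x$, so
\[
\nabla_0L+(s_0L)w_0(\zeta)^\top-w_0(q\zeta)L=\frac{1}{q\zeta}\begin{pmatrix}0&q\\-1&0\end{pmatrix}\bigl(\se-q^{1/2}\zeta(a_++a_-)-q\zeta^2\hg\sd\bigr).
\]
Both right-hand sides disappear under $\varphi$, by \eqref{phi}. This proves the claim.

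Consider the vector $\Phi=V(q^k)\Psi_k$. It satisfies \eqref{qkz}, with $m=k$ and with all matrices transposed. For $k=0$ this holds because $\Phi=\one$. For $k\geq1$ it follows from \eqref{qkz} for $\Psi_k$ and the identities for $V$. The rule $\nabla_i(U\Phi)=(\nabla_iU)\Phi+(s_iU)\nabla_i\Phi$ and the identities for $U$ then give \eqref{qkz} for $\Psi_{k+1}$. So \eqref{qkz} holds by induction.

Let $Z=\one^\top\Psi_m$. Then $\nabla_iZ=0$ for $1\leq i\leq n$, so $Z$ is $W$-invariant. It has degree at most $m$ in each variable. The monomial $x_1\cdots x_n$ occurs in $U$ only in the entry $(0\cdots0,1\cdots1)$, with coefficient $1$, and $V_{1\cdots1,0\cdots0}=1$. Hence the coefficient of $(x_1\cdots x_n)^m$ in $Z$ is $1$.

By rationality, it is enough to prove $Z=P_{m^n}$ for generic parameters with $t,\hd>0$. By \eqref{qkz}, the span of the components of $\Psi_m$ is stable under all $\nabla_i$. So $\mathcal{D}Z=v^\top\Psi_m$ for some constant vector $v$. Now $N=w_1+\cdots+w_n$ is the generator of an irreducible Markov chain; let $\pi$ be its stationary distribution. As $\mathcal{D}Z$ is $W$-invariant,
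\[
v^\top N^k\Psi_m=(\nabla_1+\cdots+\nabla_n)^k\mathcal{D}Z=0\qquad(k\geq1).
\]
Thus $\mathcal{D}Z=v^\top e^{TN}\Psi_m$ for all $T>0$. Letting $T\to\infty$ gives $\mathcal{D}Z=(v^\top\pi)Z$, and so $Z=P_{m^n}$.\qed

\subsection{Proof of Theorem \ref{thm:limit}}
Put $K(x;\zeta)=U(x;\zeta)V(\zeta)$, and let $I$ be the closed interval with endpoints $1$ and $e^{-\mu}$. In both cases (i) and (ii) we have $\zeta^2\hg\hd t^k\neq1$ for $\zeta\in I$ and $0\leq k<n$. So $U$ and $V$ are analytic in $\zeta\in I$, and Proposition \ref{prop:fv} applies.

\begin{lemma}\label{lem:dom}
For $\zeta\in I$, the matrix $K(1;\zeta)$ has a simple nonzero real eigenvalue that exceeds all others in modulus. The corresponding eigenvector can be chosen positive.
\end{lemma}
\begin{proof}
In case (ii) we have $a_++a_-\geq0$, $b_++b_-\geq0$ and $\hg,\hd<1$. By Lemma \ref{lem:phi}, the entries of $V(\zeta)$ are positive and those of $U(1;\zeta)$ are nonnegative. The antidiagonal entries of $U(1;\zeta)$ equal $1$. So $K(1;\zeta)$ is a positive matrix, and Perron's theorem applies.

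In case (i) it suffices by continuity to treat $\zeta=1$, where $K(1;1)=p\one^\top$ with $p=U(1;1)\one$. The components of $p$ are the values of $\varphi$ on the words of length $n$ in $\mathsf{E}=1+\se$ and $\mathsf{D}=1+\sd$. We have $\mathsf{D}\mathsf{E}-t\,\mathsf{E}\mathsf{D}=(1-t)(\mathsf{D}+\mathsf{E})$ and, by \eqref{ab} and \eqref{phi},
\[
\varphi\bigl((\alpha\mathsf{E}-\gamma\mathsf{D})X\bigr)=(1-t)\varphi(X)=\varphi\bigl(X(\beta\mathsf{D}-\delta\mathsf{E})\bigr).
\]
These are the relations of the matrix ansatz, which imply $M(0)p=0$ \cite{dehp}. They also show that $p\neq0$: otherwise $\varphi$ would vanish on all shorter words in $\mathsf{D},\mathsf{E}$, contradicting $\varphi(1)=1$. So $p$ is a nonzero multiple of the stationary distribution. The only nonzero eigenvalue of $K(1;1)$ is then $\one^\top p$, and it is simple.
\end{proof}

Since $I$ is compact, there is a closed polydisc $\Omega$ around $x=1$ such that on $\Omega\times I$
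\[
K=\Lambda\,(rl^\top+R),\qquad\one^\top r=l^\top r=1,\qquad Rr=0,\qquad l^\top R=0 .
\]
Here $\Lambda,r,l,R$ are analytic, $\operatorname{Re}(\epsilon\Lambda)>0$ for a fixed sign $\epsilon$, and $\|R^j\|\leq c\,\vartheta_0^j$ for some $c$ and $\vartheta_0<1$. Fix $\vartheta\in(\vartheta_0,1)$. The norms $|v|=\sum_{j\geq0}\vartheta^{-j}\|R^jv\|$ depend continuously on $(x,\zeta)$ and satisfy $|Rv|\leq\vartheta|v|$. Below, a subscript $k$ on $\Lambda,r,l,R$ or on the norm means evaluation at $\zeta=q^k$. All estimates are uniform in $x\in\Omega$ and $0\leq k\leq m$.

Choose $\Psi_0=r_0$. Suppose that $\Psi_k=c_k(r_k+v_k)$ with $l_k^\top v_k=0$ and $|v_k|_k\leq1$, as is the case for $k=0$ with $c_0=1$ and $v_0=0$. The matrix in \eqref{rec} equals $K(x;q^k)+O(1/m)$, so
\[
\Psi_{k+1}=c_k\Lambda_k\bigl(r_k+R_kv_k+O(1/m)\bigr).
\]
Also $r_{k+1}-r_k$ and $l_{k+1}-l_k$ are $O(1/m)$. Hence $\Psi_{k+1}=c_{k+1}(r_{k+1}+v_{k+1})$ with $l_{k+1}^\top v_{k+1}=0$ and
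\[
c_{k+1}=c_k\Lambda_k\bigl(1+O(1/m)\bigr),\qquad v_{k+1}=R_kv_k+O(1/m).
\]
For large $m$ this gives $|v_{k+1}|_{k+1}\leq\frac12(1+\vartheta)|v_k|_k+O(1/m)$. By induction $v_k=O(1/m)$ for all $k\leq m$. Since $P_{m^n}=\one^\top\Psi_m$, we conclude that
\[
\frac{\Psi_m}{P_{m^n}}=r(x;e^{-\mu})+O(1/m),\qquad\ln(\epsilon^mP_{m^n})=\sum_{k=0}^{m-1}\ln(\epsilon\Lambda_k)+O(1),
\]
with a branch of the logarithm that is holomorphic in $x$. After multiplication by $\mu/m$, the last sum is a Riemann sum. So both limits exist uniformly, $F$ is the stated integral, and $\psi(1)=r(1;e^{-\mu})$ is positive.

It remains to prove \eqref{EF}. Write $\partial_j=\partial/\partial x_j$. Uniform convergence of holomorphic functions implies convergence of their derivatives, so in the interior of $\Omega$ near $x=1$
\[
\frac{P_{m^n}(q/x_1,x_2,\ldots)}{P_{m^n}(x)}=\frac{P_{m^n}(e^{\mu/m}x_1,x_2,\ldots)}{P_{m^n}(x)}\longrightarrow e^{x_1\partial_1F}.
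\]
Divide \eqref{qkz} by the $W$-invariant function $P_{m^n}$ and let $m\to\infty$. We obtain $\nabla_i\psi=w_i\psi$ for $1\leq i\leq n$, and
\[
\frac{(1+a_+/x_1)(1+a_-/x_1)}{1-x_1^{-2}}\bigl(e^{x_1\partial_1F}\psi(1/x_1,x_2,\ldots)-\psi(x)\bigr)=w_0(e^{-\mu})\psi(x).
\]
As $F$ is invariant under $x_1\mapsto1/x_1$, we have $\partial_1F=0$ at $x_1=1$. Letting $x\to1$ and using \eqref{ab}, we find at $x=1$
\begin{gather*}
\alpha w_0(e^{-\mu})\psi=(1-t)\bigl(\tfrac12(\partial_1^2F)\psi-\partial_1\psi\bigr),\qquad\beta w_n\psi=(1-t)\partial_n\psi,\\
w_i\psi=(1-t)(\partial_i-\partial_{i+1})\psi\qquad(0<i<n).
\end{gather*}
The sum of these equations telescopes to $M(\mu)\psi(1)=\frac12(1-t)\,\partial_1^2F(1)\,\psi(1)$. Since $\psi(1)$ is positive, this eigenvalue is $E(\mu)$.\qed

\section{Proof of the current formula}\label{sec5}
In this section the rates lie in the maximal current phase, $\mu>0$, $q=e^{-\mu/m}$ and $x\in(0,\infty)^n$.

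\subsection{The fixed point equation}
The existence of a solution of \eqref{fix} will come out of the proof of Lemma \ref{lem:conc} below.

\begin{lemma}\label{lem:unique}
Eq.~\eqref{fix} has at most one positive continuous solution. If a solution exists for every $\mu>0$, then $\mu\mapsto\ln G$ is a real analytic map into $C(\mathbb{T})$.
\end{lemma}
\begin{proof}
Let $G_1,G_2$ be solutions, and suppose that $h=\ln(G_1/G_2)$ has a maximum $c>0$. At any point where $h=c$, we have
\[
e^cG_2=f+e^{\mathcal{P}h}(G_2-f)\leq e^cG_2-(e^c-1)f .
\]
So $f=0$ and $\mathcal{P}h=c$ at that point. The Poisson kernel is strictly positive, so $h\equiv c$. Then $f\equiv0$, which is false. Thus $G_1\leq G_2$, and by symmetry $G_1=G_2$.

The map $(g,\mu)\mapsto g-\ln(f+e^{-2\mu+\mathcal{P}g})$ is analytic on $C(\mathbb{T})\times\mathbb{R}$. Its derivative with respect to $g$ at $g=\ln G$ is $1-\chi\mathcal{P}$, where $\chi=1-f/G$. We have $0<\chi\leq1$ and $\chi\not\equiv1$, so $\|(\chi\mathcal{P})^2\|\leq\max\mathcal{P}\chi<1$. The derivative is therefore invertible, and the implicit function theorem applies.
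\end{proof}

\subsection{Splitting the Cauchy kernel}
Integrate \eqref{cauchy} against $\Delta(z;t,q,\mathbf{t})$ over $z\in\mathbb{T}^m$. By orthogonality only the term $\lambda=m^n$ survives. After the substitution $z_i\mapsto-z_i$ this gives
\begin{equation}\label{gas}
P_{m^n}(x)=\frac{1}{\mathcal{N}}\int_{\mathbb{T}^m}\prod_{i=1}^mf_m(z_i)\prod_{i<j}\frac{(z_i^\pm z_j^\pm;t)_\infty}{(qz_i^\pm z_j^\pm;t)_\infty}\,dz .
\end{equation}
Here $dz$ is the Haar measure, $\mathcal{N}>0$ does not depend on $x$, and $f_m$ is the function \eqref{f} with $a_\pm$ replaced by $q^{1/2}a_\pm$. (The case $t=0$ follows by continuity.) The integrand is nonnegative, so after normalization it is a probability density. We write $\mathbb{E}$ for the corresponding expectation, and put
\[
\nu=\frac{\mu}{m}\sum_{i=1}^m(\delta_{z_i}+\delta_{1/z_i}).
\]
This random measure lies in the weakly compact set $\mathcal{M}$ of inversion invariant positive measures on $\mathbb{T}$ with mass at most $2\mu$. Differentiation of \eqref{gas} yields
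\begin{equation}\label{dlog}
\frac{\mu}{m}\frac{\partial}{\partial\eta_j}\ln P_{m^n}(x)=\frac12\,\mathbb{E}\int\frac{d\nu(z)}{\eta_j+z+z^{-1}} .
\end{equation}

Now split off the last dual variable $y=z_m$. Its conditional density given $z_1,\ldots,z_{m-1}$ is
\begin{equation}\label{cond}
\frac{f_m(y)}{S\,H(y)H(1/y)},\qquad H(y)=\prod_{i<m}\frac{(qyz_i^\pm;t)_\infty}{(yz_i^\pm;t)_\infty},
\end{equation}
where $S=S(z_1,\ldots,z_{m-1})$ is the normalizing constant. We need two bounds:
\begin{equation}\label{bounds}
S\geq1,\qquad|H(y)|^{-1}\leq\exp\bigl(\mu+2\mu t(1-t)^{-2}\bigr)\quad(y\in\mathbb{T}).
\end{equation}
The first follows from Jensen's inequality, since $\langle\ln|H|\rangle=0$ and $\langle\ln f_m\rangle=\sum_j|\ln x_j|\geq0$. For the second, use that $|1-v|/|1-qv|$ is at most $q^{-1/2}$ when $|v|\leq1$, and at most $1+(1-q)|v|/(1-t)$ when $|v|\leq t$.

\begin{lemma}\label{lem:conc}
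Eq.~\eqref{fix} has a positive continuous solution. As $m\to\infty$, the measure $\nu$ converges weakly, in probability, to the measure with density $\rho$ relative to the Haar measure.
\end{lemma}
\begin{proof}
For $\nu\in\mathcal{M}$ let $\nu_k=\int z^kd\nu\in[-2\mu,2\mu]$, and for $|y|<1$ let
\[
Y_\nu(y)=\exp\sum_{k\geq1}\nu_ky^k,\qquad Q_\nu(y)=\exp\sum_{k\geq1}\frac{\nu_ky^k}{1-t^k}.
\]
Then $Q_\nu(y)=Y_\nu(y)Q_\nu(ty)$. Fix $1<r<r_0$ with $r_0\max(t,|a_\pm|,|b_\pm|)<1$, and write $\langle\cdot\rangle_r$ for the mean over the circle $|y|=r$. For $k\in\mathbb{Z}$ define continuous functions on $\mathcal{M}$ by
\[
A_k(\nu)=\langle y^{-k}Y_\nu(y)\rangle_{1/r}-e^{-2\mu}\Bigl\langle\frac{y^{-k}}{Y_\nu(1/y)}\Bigr\rangle_r,\qquad
C_k(\nu)=\Bigl\langle\frac{y^{-k}f(y)}{Q_\nu(ty)Q_\nu(1/y)}\Bigr\rangle_r .
\]

\emph{Step 1: an identity at finite $m$.} Consider the rational function
\[
Y(y)=\prod_{i=1}^m\frac{(1-qyz_i)(1-qy/z_i)}{(1-yz_i)(1-y/z_i)} .
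\]
Expand its logarithm at $0$ and at $\infty$. Uniformly in $z\in\mathbb{T}^m$, this shows that $Y(y)=Y_\nu(y)+O(1/m)$ for $|y|=1/r$, and that $Y(y)=e^{-2\mu}Y_\nu(1/y)^{-1}+O(1/m)$ for $|y|=r$. The residue theorem thus gives, for almost every $z$,
\begin{equation}\label{res}
A_k(\nu)+O(1/m)=\sum_{\omega}\omega^{-k}\lim_{y\to\omega}(1-y/\omega)Y(y),
\end{equation}
where $\omega$ runs through the $2m$ points $z_i^{\pm1}$. The limit for $\omega=z_m$ is the value at $y=z_m$ of
\[
(1-q)\frac{1-qy^2}{1-y^2}\,\frac{H(y)}{H(ty)} .
\]

Let $g$ be a polynomial in $\nu_1,\nu_2,\ldots$. Multiply \eqref{res} by $g(\nu)$ and take expectations. By hyperoctahedral symmetry the $2m$ terms contribute equally. The factor $H(y)$ above cancels against the one in \eqref{cond}. Hence
\[
\mathbb{E}\bigl[g(\nu)A_k(\nu)\bigr]+O(1/m)=\mathbb{E}\Bigl[b\,\Bigl\langle g\,y^{-k}\,\frac{1-qy^2}{1-y^2}\,\frac{f_m(y)}{H(ty)H(1/y)}\Bigr\rangle_1\Bigr],
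\]
where $b=2m(1-q)/S$ lies in $[0,2\mu]$ by \eqref{bounds}. Inside the mean, $g$ is regarded as a Laurent polynomial in $y=z_m$.

The function under the mean is analytic for $1\leq|y|\leq r$. Indeed, $f_m$ contains the factor $1-y^2$ and has no poles there, the poles of $1/H(1/y)$ satisfy $|y|\leq q$, and those of $1/H(ty)$ satisfy $t|y|\geq1/q$. So we may move the mean to $|y|=r$. On that circle, up to uniform errors $O(1/m)$, we may replace $g$ by $g(\nu)$, the quotient $(1-qy^2)/(1-y^2)$ by $1$, $f_m$ by $f$, and $H(ty)H(1/y)$ by $Q_\nu(ty)Q_\nu(1/y)$. This uses that one variable changes each moment $\nu_j$ by $O(1/m)$. The outcome is
\begin{equation}\label{loop}
\mathbb{E}\bigl[g(\nu)\bigl(A_k(\nu)-b\,C_k(\nu)\bigr)\bigr]=O(1/m).
\end{equation}

\emph{Step 2: the limiting equation.} By compactness, every subsequence has a further subsequence along which $(\nu,b)$ converges in law. For such a limit, $\nu$ has mass $2\mu$ and the expectation in \eqref{loop} vanishes. The polynomials $g$, with the constants, are dense among the continuous functions on the measures of mass $2\mu$ in $\mathcal{M}$. So almost surely
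\[
A_k(\nu)=c\,C_k(\nu)\quad\text{for all }k\in\mathbb{Z},\qquad\text{where }c=\mathbb{E}[b\mid\nu]\geq0 .
\]
Fix a measure $\nu$ with this property, and write $Q=Q_\nu$. The function
\[
\frac{e^{-2\mu}}{Y_\nu(1/y)}+\frac{c\,f(y)}{Q(ty)Q(1/y)}
\]
is analytic for $1<|y|<r_0$, and we have just shown that its Laurent series is the Taylor series of $Y_\nu$. Hence $Y_\nu$, and with it $Q$, extends analytically to $|y|<r_0$. Multiplication by $Q(ty)Q(1/y)$ gives
\[
Q(y)Q(1/y)=e^{-2\mu}Q(ty)Q(t/y)+c\,f(y),
\]
first for $1<|y|<r_0$ and then by continuation on $\mathbb{T}$. The Taylor coefficients of $Q$ are real, so on $\mathbb{T}$
\[
|Q(y)|^2=e^{-2\mu}|Q(ty)|^2+c\,f(y)>0 .
\]
Thus $Q$ has no zeros in the closed unit disc, and $\ln|Q|^2$ is harmonic there with value $0$ at the origin. Taking means of logarithms shows that $c\neq0$. We also get $\ln|Q(ty)|^2=\mathcal{P}\ln|Q|^2$, so $G=|Q|^2/c$ solves \eqref{fix}. Finally,
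\[
\rho=2\mu+\ln G-\mathcal{P}\ln G=2\mu+\ln|Y_\nu|^2=2\mu+\sum_{k\geq1}\nu_k(y^k+y^{-k}).
\]
So $\rho$ and $\nu$ have the same Fourier coefficients. By Lemma \ref{lem:unique}, $\rho$ depends neither on the sample nor on the subsequence. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:current}}
Lemmas \ref{lem:unique} and \ref{lem:conc} give the existence and uniqueness of $G$. If $\eta_j>2$, then \eqref{deriv} follows from \eqref{dlog} and Lemma \ref{lem:conc}. If $\eta_j=2$, the integrand in \eqref{dlog} is singular at $z=-1$. However, by \eqref{cond} and \eqref{bounds} the density of $\mathbb{E}\nu$ is at most a constant times $f_m$, and hence at most a constant times $2+z+z^{-1}$, uniformly in $m$. The same bound holds for $\rho$. So an arc of length $\varepsilon$ around $-1$ contributes $O(\varepsilon)$ to both sides, and \eqref{deriv} holds in this case as well.

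In the maximal current phase $\hg\hd<1$, so case (i) of Theorem \ref{thm:limit} applies for small $\mu>0$. Since $\partial_{x_1}^2=2\partial_{\eta_1}$ at $x=1$, Eqs.~\eqref{EF} and \eqref{deriv} give \eqref{Eformula} for those $\mu$. The left-hand side of \eqref{Eformula} is real analytic in $\mu$. So is the right-hand side for $\mu>0$, by Lemma \ref{lem:unique} and the identity
\[
\frac{\rho}{2+z+z^{-1}}=\frac{f}{2+z+z^{-1}}\int_0^1\frac{ds}{G-sf},
\]
in which the prefactor is continuous on $\mathbb{T}$. Hence \eqref{Eformula} holds for all $\mu>0$.\qed

\subsection{Proof of Corollary \ref{cor:scaling}}
Let $x=1$ and $\mu=\sigma/\sqrt n$. Since $\rho\geq0$, we have $|\rho_k|\leq2\mu$. So the sum in the exponent in \eqref{nlie} is at most $4\mu t(1-t)^{-2}$ in absolute value, and it tends to $0$ uniformly. Moreover, $f(e^{i\theta})$ equals $4^n\cos^{2n}(\theta/2)\sin^2\theta$ times a positive continuous function that does not depend on $n$. With $\theta=2u/\sqrt n$ and $|u|\leq\pi\sqrt n/2$, we can therefore write
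\[
\rho(e^{i\theta})=\ln\bigl(1+\kappa_nu^2\cos^{2n}(u/\sqrt n)\,h_n(u)\bigr).
\]
Here $\kappa_n>0$, and the functions $h_n\geq0$ are uniformly bounded and tend to $1$ locally uniformly.

The condition $\langle\rho\rangle=2\mu$ becomes $\int\rho\,du=2\pi\sigma$. By Fatou's lemma the sequence $\kappa_n$ is bounded. Since $\cos^2(u/\sqrt n)\leq e^{-u^2/n}$, dominated convergence shows that every limit point of $\kappa_n$ solves the equation that defines $\kappa$. That equation has a unique solution by monotonicity, so $\kappa_n\to\kappa$. Finally, \eqref{Eformula} and $\langle\rho\rangle=2\mu$ give
\[
E(\mu)-\frac{(1-t)\mu}{4}=\frac{1-t}{8}\bigl\langle\rho\tan^2(\theta/2)\bigr\rangle=\frac{1-t}{8\pi n^{3/2}}\int\rho\;n\tan^2(u/\sqrt n)\,du .
\]
For $n\geq2$ the last integrand is at most a constant times $u^4e^{-u^2/2}$. The corollary follows by dominated convergence.\qed

\end{document}
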